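\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
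\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed mobility edges for CMV matrices]{Exact Mobility Edges at Prescribed Energies\\ for generalized CMV matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum walks, mobility edges, CMV matrices, monotonic cocycles, Anderson localization}

\begin{abstract}
Cedzich, Fillman, Li, Ong and Zhou found four explicit energies that separate absolutely continuous from point spectrum for the mosaic unitary almost-Mathieu operator. For every step size, we determine the exact range of couplings in which both spectral types are present, and we show that for almost every coupling the separating energies fall into spectral gaps. We then prove that mobility edges can be placed at will inside the spectrum. Any even number of prescribed points is realized by an almost-periodic CMV matrix of mosaic type. If the determinants of the coins are allowed to wind, the gaps and the exceptional phases can be removed as well. For every Diophantine frequency and every closed subset $K$ of the unit circle, we construct a smooth quasi-periodic generalized CMV matrix whose spectrum is the whole circle and which, for every phase, is purely absolutely continuous on $K$ and Anderson localized off $K$.
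\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

CMV matrices are the five-diagonal unitary operators attached to orthogonal polynomials on the unit circle \cite{Simon}. After a diagonal change of gauge, they also describe one time step of a quantum walk on the line \cite{CGMV}. Their spectral type therefore decides whether a walker stays near its starting point or escapes, and much recent work has aimed at carrying the theory of quasi-periodic Schr\"odinger operators over to this setting.

A \emph{mobility edge} is an energy with absolutely continuous spectrum on one side and localized states on the other. In the physical picture it is a point in the middle of a band. For one-frequency Schr\"odinger operators, Avila's global theory \cite{AvilaGlobal} gives the framework for such transitions, and models with explicit edges were analyzed in \cite{WXYZZ,WZ}. The first explicit unitary example is due to Cedzich, Fillman, Li, Ong and Zhou \cite{CFLOZ}. Their \emph{mosaic UAMO} keeps every $s$-th coin of the unitary almost-Mathieu operator (UAMO) of \cite{CFO} and makes the other coins transparent. They take $s=2$, a Diophantine frequency, and couplings $\lambda_1,\lambda_2\in(0,1)$ with
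\begin{equation}\label{eq:old}
\frac{\lambda_1^2\lambda_2'}{2\lambda_1'\lambda_2}<1,\qquad \lambda_j'=\sqrt{1-\lambda_j^2}.
\end{equation}
They then exhibit four points that cut the circle into two arcs of purely absolutely continuous spectrum and two arcs where Anderson localization holds for non-resonant phases \cite[Theorem~2.5]{CFLOZ}. Since then, Yang \cite{Yang2} has extended localization for the UAMO to the sharp range of frequencies, and He, Shan and Wang \cite{HSW} have studied the Cantor structure of the spectrum of the self-adjoint mosaic model.

The theorem of \cite{CFLOZ} identifies the type of whatever spectrum lies in each arc. It does not assert that the arcs contain spectrum, or that their endpoints belong to it. We shall see that both can fail. This raises three questions. When do the two spectral types really coexist? Which sets of energies can be mobility edges inside the spectrum? Can the transition take place, as in the physical picture, with no gaps at all?

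We answer these questions in turn. For the mosaic UAMO with any step size, Theorem~\ref{thm:sharp} replaces \eqref{eq:old} by a necessary and sufficient condition, and shows that the edges meet the spectrum only for a null set of couplings. If the transparent coins are replaced by a suitable periodic background, any even number of prescribed points become the mobility edges, each approached by spectrum from both sides (Theorem~\ref{thm:finite}). Our strongest result, Theorem~\ref{thm:main}, uses the freedom to choose the determinants of the coins, as in \cite[Appendix~B]{CFLOZ}. It gives quasi-periodic operators whose spectrum is the whole circle, whose extended states fill an arbitrary prescribed closed set, and which are localized on the complement for every phase. We know of no earlier one-frequency example with a mobility edge in the interior of the spectrum.

The construction perturbs a cocycle of rotations of nonzero degree. At a fixed energy, the obstruction to conjugating the perturbed cocycle back to rotations is one complex number. Finite-dimensional obstructions of this kind appear in Krikorian's work on $\SU(2)$ cocycles \cite{Krikorian}, and absorbing them in a counterterm goes back to Moser \cite{Moser}. Our observation is that the obstruction, as a function of the energy, is to first order an \emph{isometric} transform of the sampling function. The Nash--Moser theorem then lets us prescribe it at all energies at once. Where it does not vanish, the Lyapunov exponent is positive by the theory of monotonic cocycles of Avila and Krikorian \cite{AK}. We prove localization there by adapting the zero counting of Jitomirskaya \cite{Jit} and of Jitomirskaya and Kachkovskiy \cite{JK}.

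Section~\ref{sec:results} defines the models and states the results, and Section~\ref{sec:walks} translates Theorem~\ref{thm:main} into the language of quantum walks. Section~\ref{sec:gecmv} collects general facts about the operators. In Section~\ref{sec:cocycles} we analyze the cocycles, carry out the construction and compute the Lyapunov exponents. Sections~\ref{sec:loc} and \ref{sec:ac} establish the two spectral types, and Section~\ref{sec:edges} locates the edges relative to the spectrum.

\section{Model and Results}\label{sec:results}

\subsection{Generalized Extended CMV Matrices}

Let $\bbT=\bbR/\bbZ$ and $e(x)=e^{2\pi ix}$. We write spectral parameters as $z=e(t)$. For $\alpha\in\bbD$ and $x\in\bbR$, put $\rho=\sqrt{1-|\alpha|^2}$ and
\[
\Theta(\alpha)=\begin{bmatrix}\overline\alpha&\rho\\ \rho&-\alpha\end{bmatrix},\qquad
C_\alpha=\frac1\rho\begin{bmatrix}1&-\overline\alpha\\-\alpha&1\end{bmatrix},\qquad
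R_x=\begin{bmatrix}e^{\pi ix}&0\\0&e^{-\pi ix}\end{bmatrix}.
\]
Given sequences $\alpha_n\in\bbD$ and $y_n\in\bbR$, let $\Theta(\alpha_n)$ act on $\ell^2(\{n,n+1\})$, and define on $\ell^2(\bbZ)$
\[
\CE(\alpha,y)=\CL\CD\CM,\qquad \CL=\bigoplus_n\Theta(\alpha_{2n}),\quad \CM=\bigoplus_n\Theta(\alpha_{2n+1}),\quad \CD\delta_n=e(-y_n)\delta_n.
\]
For $y=0$ this is a standard extended CMV matrix. Complex values of $\rho$ can be gauged away without changing $\alpha$ \cite[Theorem~2.1]{CFLOZ}, so we do not include them. The factor $\CD$ gives the $2\times2$ blocks arbitrary determinants of modulus one; compare \cite{BHJ} and \cite[Appendix~B]{CFLOZ}.

Throughout, the frequency $\Phi$ is Diophantine, written $\Phi\in\DC$: there are $\kappa>0$ and $\tau>1$ with $\|n\Phi\|_\bbT\ge\kappa|n|^{-\tau}$ for all $n\ne0$. \emph{Anderson localization} in a set means that the spectrum there is pure point with exponentially decaying eigenfunctions.

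\subsection{Almost-periodic Mosaic Models}

Fix $s\ge1$, $\lambda_2\in(0,1)$ and a \emph{background} $(\beta_0,\dots,\beta_{2s-2})\in\bbD^{2s-1}$. With $\omega=s\Phi$, let $\CE(\theta)=\CE(\alpha,0)$, where
\begin{equation}\label{eq:mosaic}
\alpha_{2sn-1}=\lambda_2\sin2\pi(\theta+n\omega),\qquad \alpha_{2sn+j}=\beta_j\quad(0\le j\le 2s-2).
\end{equation}
Its spectrum $\Sigma$ does not depend on $\theta$. The mosaic UAMO is the case $\beta_j=\lambda_1'$ for even $j$ and $\beta_j=0$ for odd $j$, and for $s=1$ it is the UAMO. Define
\begin{equation}\label{eq:P}
P(z)=R_tC_{\beta_{2s-2}}R_t\cdots R_tC_{\beta_0}R_t=\begin{bmatrix}a&b\\ \overline b&\overline a\end{bmatrix},\qquad T(z)=\Re a,\qquad g(z)=-\Re b.
\end{equation}
With $g_c=\lambda_2'/\lambda_2$, set
\[
I_\ac=\{z\in\partial\bbD:|g(z)|<g_c\},\qquad I_\pp=\{z\in\partial\bbD:|g(z)|>g_c\}.
\]
We call $z$ an \emph{edge} if $|g(z)|=g_c$. An edge is \emph{two-sided} if $\Sigma$ accumulates at it from both sides.

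Finally, let $\Sigma_c$ be the spectrum of the UAMO with frequency $\omega$ and both couplings equal to $\lambda_2$, and put
\[
\CS=\{\lambda_2^{-1}\Re z:z\in\Sigma_c\}.
\]
By \cite{CFO}, $\Sigma_c$ is a Cantor set of Lebesgue measure zero, and hence so is $\CS$.

\begin{theorem}\label{thm:mosaic}
For every background, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item For almost every $\theta$, the spectrum of $\CE(\theta)$ in $I_\ac$ is purely absolutely continuous.
\item $\CE(\theta)$ exhibits Anderson localization in $I_\pp$ whenever
\begin{equation}\label{eq:nonres}
\lim_{|n|\to\infty}|n|^{-1}\log\|2\theta-\tfrac12+n\omega\|_\bbT=0,
\end{equation}
and in particular for almost every $\theta$.
\item An edge $z$ belongs to $\Sigma$ if and only if $T(z)\in\CS$. There is a countable set $\CS'\subset\CS$, depending only on $\lambda_2$ and $\omega$, such that $z$ is two-sided whenever $T(z)\in\CS\setminus\CS'$. Moreover $0\in\CS\setminus\CS'$.
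\end{enumerate}
\end{theorem}

For the mosaic UAMO we have $P=(R_tC_{\lambda_1'}R_t)^s$. In terms of the Chebyshev polynomials, this gives
\begin{equation}\label{eq:cheb}
T=T_s(\xi),\qquad g=\frac{g_c}{\mu}\,U_{s-1}(\xi),\qquad\text{where}\quad \xi=\frac{\Re z}{\lambda_1},\quad \mu=\frac{\lambda_1\lambda_2'}{\lambda_1'\lambda_2}.
\end{equation}
The edges are thus the solutions of $|U_{s-1}(\xi)|=\mu$. Let $\xi_c$ be the largest solution of $T_s(\xi)=\max\CS$, and put $\mu_c=U_{s-1}(\xi_c)$. This number does not depend on $\lambda_1$.

\begin{theorem}\label{thm:sharp}
Consider the mosaic UAMO with $s\ge2$ and $\lambda_1,\lambda_2\in(0,1)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Sigma\cap I_\ac$ is never empty, while $\Sigma\cap I_\pp$ is nonempty if and only if $\mu<\mu_c$.
\item Some edge belongs to $\Sigma$ if and only if $\mu$ lies in the set
\[
\{|U_{s-1}(\xi)|:\xi\in\bbR,\ T_s(\xi)\in\CS\},
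\]
which is compact, uncountable and of measure zero. For all but countably many such $\mu$, every edge in $\Sigma$ is two-sided.
\end{enumerate}
\end{theorem}

\begin{remark}
For $s=2$, the sets $I_\ac$ and $I_\pp$ are the arcs singled out by the Lyapunov exponent in \cite[Corollary~5.5]{CFLOZ}. For that operator, Theorem~\ref{thm:mosaic}(a) is proved in \cite{CFLOZ} for every $\theta$. Condition \eqref{eq:old} reads $\mu<2/\lambda_1$, whereas we will see that
\[
2\le\mu_c=\sqrt{2+2\max\CS}<\sqrt6 .
\]
For example, $\lambda_1=0.3$ and $\lambda_2=0.1$ satisfy \eqref{eq:old}, but $\mu>3$, so $I_\pp$ contains no spectrum. The four edges lie in $\Sigma$ exactly when $\mu^2/2-1\in\CS$.
\end{remark}

A general background lets us choose the edges and force them into the spectrum. We write $(z,z')$ for the open counterclockwise arc from $z$ to $z'$.

\begin{theorem}\label{thm:finite}
Let $\lambda_2\in(0,1)$ and $k\ge1$, and let $z_1,\dots,z_{2k}\in\partial\bbD$ be distinct points in counterclockwise order. There are $s$ and a background such that, for every $\Phi\in\DC$, the almost-periodic CMV matrix \eqref{eq:mosaic} has $I_\pp=\bigcup_{j=1}^k(z_{2j-1},z_{2j})$, its edges are exactly $z_1,\dots,z_{2k}$, and all of them are two-sided.
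\end{theorem}

\subsection{Mobility Edges without Gaps}

For $f\in C^\infty(\bbT,\bbD)$, let $\CW_f(\theta)=\CE(\alpha,y)$ with
\begin{equation}\label{eq:W}
\alpha_n=f(\theta+n\Phi),\qquad y_{n+1}=\theta+n\Phi .
\end{equation}
This is a quasi-periodic five-diagonal unitary matrix: its entries are smooth functions of $\theta\in\bbT$, and translation by two sites replaces $\theta$ by $\theta+2\Phi$. Its transfer matrix at $z=e(t)$ is
\begin{equation}\label{eq:A}
A_t(x)=R_{t+x}C_{f(x)} .
\end{equation}
We denote the Lyapunov exponent of the cocycle $(\Phi,A_t)$ by $L(z)$.

\begin{theorem}\label{thm:main}
Let $\Phi\in\DC$ and let $K\subset\partial\bbD$ be any closed set. Choose $r\in C^\infty(\bbT,\bbR)$ with zero set $\{t:e(t)\in K\}$. For every sufficiently small $\epsilon>0$ there is $f\in C^\infty(\bbT,\bbD)$, of the form
\begin{equation}\label{eq:first}
f(x)=\epsilon\sum_{k\in\bbZ}\hat r_k\,e\big(\tfrac{k(k+1)}2\Phi-kx\big)+O(\epsilon^2),
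\end{equation}
such that, uniformly in $t$,
\begin{equation}\label{eq:LE}
L(e(t))=\big(\tfrac12+O(\epsilon)\big)\,\epsilon^2r(t)^2,
\end{equation}
and such that the following hold for \emph{every} $\theta\in\bbT$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The spectrum of $\CW_f(\theta)$ is the whole unit circle.
\item On $K$, the maximal spectral type of $\CW_f(\theta)$ is equivalent to Lebesgue measure restricted to $K$. In particular, it is purely absolutely continuous there.
\item $\CW_f(\theta)$ exhibits Anderson localization in $\partial\bbD\setminus K$. An eigenfunction $u$ with eigenvalue $z$ satisfies
\[
\lim_{|n|\to\infty}\frac1{4|n|}\log\big(|u_{2n-1}|^2+|u_{2n}|^2\big)=-L(z).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item There is no singular continuous spectrum, and the eigenvalues are dense in $\partial\bbD\setminus K$. If $K$ is a finite union of arcs, its endpoints are mobility edges in the interior of the spectrum. One may take the arcs of \cite{CFLOZ}, but also infinitely many arcs, or a Cantor set of positive measure.
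\item For small $f$, neither the class of sets nor the regularity can be improved. If $|f|+|f'|\le\frac12$, the cocycle \eqref{eq:A} is monotonic, so $L$ is continuous and $\{L=0\}$ is closed. If $f$ is also analytic, then so is $L$, and $\{L=0\}$ is finite or the whole circle. See (C3) below.
\item The function $f$ comes from an inverse function theorem, and only its leading term is explicit. By Lemma~\ref{lem:gauge}, $\CW_f(\theta)$ is gauge equivalent to the standard CMV matrix with the skew-shift coefficients $e(n\theta+\frac{n(n-1)}2\Phi)f(\theta+n\Phi)$. We do not know whether the conclusions of Theorem~\ref{thm:main} can be achieved with $y=0$ and almost-periodic $\alpha$. In that class, Theorem~\ref{thm:finite} is the best we can prove.
\end{enumerate}
\end{remark}

\section{Physical Motivation: Electric Quantum Walks}\label{sec:walks}

Group the sites $2n-1$ and $2n$ into the $n$-th cell. If all even $\alpha$'s vanish, then $\CE(\alpha,y)=SQ$ is a coined quantum walk: $Q$ applies a unitary coin in each cell, and $S$ moves the two components of a cell one step in opposite directions. The choice $\alpha_{2n-1}=f(\theta+n\Phi)$, $y_{2n-1}=0$, $y_{2n}=\theta+n\Phi$ gives the coins $Q(\theta+n\Phi)$, where
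\[
Q(x)=\begin{bmatrix}e(-x)&0\\0&1\end{bmatrix}
\begin{bmatrix}\sqrt{1-|f(x)|^2}&-f(x)\\ \overline{f(x)}&\sqrt{1-|f(x)|^2}\end{bmatrix}.
\]
The phase of the determinant grows linearly with the position, which models a homogeneous electric field. For constant $f\neq0$ and almost every field, such walks are localized at all energies \cite{CW}.

By Lemma~\ref{lem:transfer}, the transfer matrix of this walk across one cell is $A_{2t}$. The proof of Theorem~\ref{thm:main} derives all spectral conclusions from this cocycle. Hence, with the same $f$, the walk has spectrum $\partial\bbD$, is purely absolutely continuous on $\{z:z^2\in K\}$, and is localized elsewhere. A quasi-periodic modulation of the coin can therefore switch off the localization caused by the field on any chosen closed set of energies that is symmetric under $z\mapsto-z$.

\section{Generalized Extended CMV Matrices}\label{sec:gecmv}

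\subsection{Gauge Transformation}

The following is a version of \cite[Appendix~B]{CFLOZ}.

\begin{lemma}\label{lem:gauge}
Let $\pi_0=1$ and $\pi_n=e(y_n)\pi_{n-1}$, and put $\tilde\alpha_n=\pi_n\alpha_n$. Then a diagonal unitary conjugates $\CE(\alpha,y)$ to $\CE(\tilde\alpha,0)$.
\end{lemma}

\begin{proof}
Define diagonal unitaries $\Lambda,\Lambda'$ by $(\Lambda_0,\Lambda'_0)=(e(y_0),1)$ and
\[
(\Lambda_{n+1},\Lambda'_{n+1})=\begin{cases}(\Lambda'_n,\Lambda_n),&n\text{ odd},\\ (e(y_n)\Lambda'_n,\;e(-y_{n+1})\Lambda_n),&n\text{ even}.\end{cases}
\]
The blocks of $\Lambda\CL\CD\Lambda'^*$ and of $\Lambda'\CM\Lambda^*$ are then the matrices $\Theta(\tilde\alpha_n)$.
\end{proof}

\subsection{Solutions and Spectral Type}

\begin{lemma}\label{lem:transfer}
Let $z=e(t)$. The formal solutions of $\CE(\alpha,y)u=zu$ correspond linearly and bijectively to the solutions of
\[
Y_{n+1}=R_{t+y_{n+1}}C_{\alpha_n}Y_n,\qquad Y_n\in\bbC^2,
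\]
and $\|Y_{2n-1}\|^2+\|Y_{2n}\|^2=2(|u_{2n-1}|^2+|u_{2n}|^2)$.
\end{lemma}

\begin{proof}
Put $v=\CM u$ and $d_n=e(-y_n)$, so that the equation becomes $\CL\CD v=zu$. A relation $(q,q')^\top=\Theta(\alpha)(p,p')^\top$ is equivalent to $(p',q')^\top=C_\alpha(q,p)^\top$. Let $Y_n=(v_n,u_n)^\top$ for odd $n$ and $Y_n=(zu_n,d_nv_n)^\top$ for even $n$. We obtain $Y_{n+1}=\diag(z,d_{n+1})C_{\alpha_n}Y_n$ for odd $n$, and $Y_{n+1}=\diag(d_{n+1}^{-1},z^{-1})C_{\alpha_n}Y_n$ for even $n$. Both diagonal matrices are multiples of $R_{t+y_{n+1}}$ by scalars of modulus one, which we absorb into $Y_n$. The norm identity holds because the blocks of $\CM$ are unitary.
\end{proof}

We use two standard facts about extended CMV matrices. By Lemma~\ref{lem:gauge} they apply to every $\CE(\alpha,y)$ considered here.
\begin{enumerate}[label=(S\arabic*)]
\item (Schnol's theorem \cite{DFLY}.) Every $z$ with a nonzero polynomially bounded solution lies in the spectrum. For spectrally almost every $z$ there is a nonzero solution with $|u_n|\le C(1+|n|)$.
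\item (Subordinacy theory \cite{GDO,Simon}.) If all solutions are bounded for every $z$ in a Borel set, then on that set the maximal spectral type is equivalent to Lebesgue measure.
\end{enumerate}

\section{Cocycle Dynamics and Lyapunov Exponents}\label{sec:cocycles}

\subsection{Review of Known Results}

The iterates of a cocycle $(\omega,A)$ are $A^n(x)=A(x+(n-1)\omega)\cdots A(x)$, and its Lyapunov exponent is $\lim n^{-1}\int\log\|A^n\|$. We identify $\SU(1,1)$ with $\SL(2,\bbR)$ by passing to the basis $(1,1)^\top,(i,-i)^\top$. A map such as \eqref{eq:A}, which changes sign under $x\mapsto x+1$, is regarded as a cocycle over $\bbR/2\bbZ$.

\begin{enumerate}[label=(C\arabic*)]
\item A continuous cocycle with $|\det A|=1$ fails to be uniformly hyperbolic exactly when it has a nonzero bounded orbit. For almost-periodic CMV and Jacobi matrices with off-diagonal parameters bounded away from zero, this happens exactly on the spectrum. If an $\SL(2,\bbR)$ cocycle $(\omega,A)$ is uniformly hyperbolic, then its fibered rotation number $\varrho$ satisfies $2\varrho\in\bbZ+\omega\bbZ$. This last property is invariant under continuous conjugacies. See \cite{DFLY,DFZ}.
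\item For an analytic $\SL(2,\bbR)$ cocycle, the Lyapunov exponent of $A(\cdot+iy)$ is convex in $y$, with slopes in $2\pi\bbZ$. If it is constant near $y=0$ and the cocycle is not uniformly hyperbolic, then it vanishes near $y=0$, and the cocycle is called subcritical \cite{AvilaGlobal}. Suppose that $\omega\in\DC$, that the cocycle is subcritical, and that $\|2\varrho-k\omega\|_\bbT\ge c(1+|k|)^{-C}$ for some $c,C>0$ and all $k$. Then the cocycle is analytically conjugate to a constant rotation \cite{AvilaKAM,Eliasson}.
\item An $\SL(2,\bbR)$ cocycle over an irrational rotation is \emph{monotonic} if $\partial_x\arg(A(x)v)\ne0$ for all $x$ and all $v\in\bbR^2\setminus\{0\}$. Along a $C^\infty$ (respectively analytic) one-parameter family of $C^\infty$ (respectively analytic) monotonic cocycles, the Lyapunov exponent is $C^\infty$ (respectively analytic) \cite{AK}. A function on $\bbR^d$ that is smooth along all smooth curves is smooth \cite{Boman}, so the $C^\infty$ statement holds for finitely many parameters.
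\item (Nash--Moser theorem \cite[Theorem~III.1.1.1]{Hamilton}.) Let $\Psi$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that its derivative is invertible at every point and that the family of inverses is smooth tame. Then $\Psi$ is locally invertible, with smooth tame local inverses.
\end{enumerate}
In applying (C4) we use two further facts from \cite[Part~II]{Hamilton}. Pointwise nonlinear operations, composition with diffeomorphisms and inversion of diffeomorphisms are smooth tame. If a smooth tame family of linear maps has a continuous family of inverses obeying tame estimates, then the family of inverses is smooth tame.

\subsection{The Mosaic Cocycles}

By Lemma~\ref{lem:transfer}, the transfer matrix of \eqref{eq:mosaic} over one period is $P(z)C_{\lambda_2\sin2\pi x}$, with frequency $\omega$. In the real basis it becomes
\begin{equation}\label{eq:real}
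\begin{bmatrix}T-g&b_1\\ b_2&T+g\end{bmatrix}\frac1{\sqrt{1-v(x)^2}}\begin{bmatrix}1-v(x)&0\\0&1+v(x)\end{bmatrix},\qquad v(x)=\lambda_2\sin2\pi x,
\end{equation}
where $b_1,b_2$ are real and $b_1b_2=T^2-g^2-1$. With $v_n=v(\theta+n\omega)$, define the Jacobi matrix
\[
(J_g\phi)_n=c_n\phi_{n+1}+c_{n-1}\phi_{n-1}-gv_n\phi_n,\qquad c_n=\tfrac12\sqrt{(1-v_n)(1+v_{n+1})}.
\]
Reflection of the lattice carries $J_g(-\theta)$ to $J_{-g}(\theta)$, and multiplication by $(-1)^n$ carries $J_{-g}$ to $-J_g$. Hence the spectrum and the density of states of $J_g$ depend only on $|g|$ and are symmetric about $0$.

\begin{lemma}\label{lem:reduce}\mbox{}
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $z\in\Sigma$ if and only if $T(z)\in\sigma(J_{g(z)})$. Moreover, $\|J_g\|\le\sqrt{1+g^2}$, $\|J_0\|=1$, and $\CS=\sigma(J_{g_c})$.
\item If $z\in\Sigma$ and $g(z)\ne0$, then \eqref{eq:real} is continuously conjugate to the cocycle of $J_g$ at energy $T$. Up to sign, it is also conjugate by a constant matrix to a cocycle of the UAMO with frequency $\omega$ and couplings $(1+g^2)^{-1/2}$ and $\lambda_2$.
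\end{enumerate}
\end{lemma}

\begin{proof}
Consider \eqref{eq:real} for arbitrary real $T,g,b_1,b_2$ with $b_1b_2=T^2-g^2-1$. There are three cases.

If $b_1b_2>0$, then after a change of sign and a diagonal conjugation all entries are positive, so the cocycle is uniformly hyperbolic. If $b_1b_2=0$, the cocycle is triangular. Since $\log\frac{1-v}{1+v}$ has mean zero, it is then uniformly hyperbolic exactly when $|T-g|\ne1$, that is, when $g\neq0$. If $b_1b_2<0$, the cocycle is determined by $(T,g)$ up to a constant diagonal conjugation. In particular, uniform hyperbolicity depends only on $(T,g)$.

An orbit $(p_n,q_n)^\top$ of \eqref{eq:real} satisfies, with $\varkappa_n=\sqrt{(1-v_n)/(1+v_n)}$,
\[
\varkappa_np_{n+1}=(T-g)\varkappa_n^2p_n+b_1q_n,\qquad \varkappa_{n-1}p_{n-1}=(T+g)p_n-b_1q_n.
\]
Adding these equations and substituting $p_n=\sqrt{1+v_n}\,\phi_n$ gives $J_g\phi=T\phi$. For $b_1\ne0$ this substitution is a continuous conjugacy. Every pair $(T,g)$ occurs with $b_1=1$. So by (C1), the cocycle \eqref{eq:real} is uniformly hyperbolic if and only if $T\notin\sigma(J_g)$. Together with the three cases, this proves the first three claims in (a).

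The UAMO with first coupling $\lambda$ has $T=\lambda^{-1}\Re z$ and $g=\sqrt{\lambda^{-2}-1}$. It therefore realizes every pair with $g>0$ and $T^2\le1+g^2$. Taking $\lambda=\lambda_2$ gives $\CS=\sigma(J_{g_c})$. Under the hypotheses of (b) we must have $b_1b_2<0$, and replacing $P$ by $-P$ if necessary makes $g$ positive. This proves (b).
\end{proof}

The next computation follows \cite[Theorem~5.2]{CFLOZ}.

\begin{lemma}\label{lem:mosaicLE}
Let $z\in\Sigma$ and $F=\arcsinh|g(z)|-\arcsinh g_c$. The Lyapunov exponent of \eqref{eq:real} is $\max\{0,F\}$, and the cocycle is subcritical if $z\in I_\ac$.
\end{lemma}

\begin{proof}
Let $\ell(y)$ be the Lyapunov exponent of the entire cocycle $P\diag(1-v,1+v)$ on the line $\bbR+iy$, minus $\log\frac{1+\lambda_2'}2$. This function is even and convex. For small $|y|$ it equals the exponent of \eqref{eq:real} on that line, because the mean of $\log|1-v^2|^{1/2}$ there is $\log\frac{1+\lambda_2'}2$ by Jensen's formula.

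The matrix $P\diag(1,-1)$ has trace $-2g$ and determinant $-1$, so its spectral radius is $e^{\arcsinh|g|}$. The Lyapunov exponent is continuous at constant cocycles, so $\ell(y)=2\pi y+F+o(1)$ as $y\to\infty$. By convexity, $\ell(y)\ge2\pi|y|+F$ for all $y$, and by (C2) the slope at $0+$ is $0$ or $2\pi$. If it is $2\pi$, then $F=\ell(0)\ge0$. If it is $0$, then the cocycle is subcritical by (C2), and $F<0$.
\end{proof}

\subsection{Construction of the Sampling Function}

For $G(t,x)=\sum\hat G_{jk}e(jt+kx)$, put
\[
\|G\|_m=\sum_{j,k}(1+|j|+|k|)^m|\hat G_{jk}|,\qquad m=0,1,2,\dots
\]
We use the same norms for functions of one of the two variables. They are tamely equivalent to the $C^m$ norms. The inequality $(p+q)^m\le2p^m+C_mq^m$ for $p,q\ge0$ gives
\begin{equation}\label{eq:product}
\|cG\|_m\le2\|c\|_0\|G\|_m+C_m\|c\|_m\|G\|_0 .
\end{equation}
It will matter that the first constant is independent of $m$. Define
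\[
\chi_k=e\big(\tfrac{k(k+1)}2\Phi\big),\qquad(\CF G)(t)=\sum_{j,k}\chi_k\hat G_{jk}\,e((j-k)t).
\]
Then $\|\CF G\|_m\le\|G\|_m$. The restriction $\CF_0$ of $\CF$ to functions of $x$ alone is a bijection onto the smooth functions of $t$, and it preserves every norm $\|\cdot\|_m$.

\begin{lemma}\label{lem:twisted}
There is a linear operator $\mathcal G$ on $C^\infty(\bbT^2,\bbC)$, with $\|\mathcal GG\|_m\le\|G\|_{m+1}$, having the following property. The equation
\[
e(-t-x)\,u(t,x+\Phi)-u(t,x)=G(t,x)
\]
has a smooth solution if and only if $\CF G=0$, and then $u=\mathcal GG$ is the only one.
\end{lemma}

\begin{proof}
In Fourier coefficients the equation reads $\chi_{k+1}\hat u_{j+1,k+1}-\chi_k\hat u_{jk}=\chi_k\hat G_{jk}$. Summing along the diagonals $j-k=\mathrm{const}$ shows that $\CF G=0$ is necessary and that $u$ is unique. Define $u=\mathcal GG$ by
\[
\chi_k\hat u_{jk}=-\sum_{i\ge0}\chi_{k+i}\hat G_{j+i,k+i}\quad(j+k\ge0),\qquad
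\chi_k\hat u_{jk}=\sum_{i<0}\chi_{k+i}\hat G_{j+i,k+i}\quad(j+k<0).
\]
If $\CF G=0$, the two right sides agree for all $j,k$, so $u$ is a solution. In each sum, $|j+i|+|k+i|\ge\max\{|j|+|k|,2|i|\}$. This gives the estimate.
\end{proof}

\begin{prop}\label{prop:NM}
Let $r\in C^\infty(\bbT,\bbR)$. For small $|\epsilon|$ there are $f_\epsilon:\bbT\to\bbD$, $\psi_\epsilon:\bbT\to\bbR$ and $B_\epsilon:\bbT^2\to\SU(1,1)$, jointly smooth in $\epsilon$ and their arguments, with $f_0=0$, $\psi_0=0$ and $B_0=I$, such that
\begin{equation}\label{eq:normal}
B_\epsilon(t,x+\Phi)^{-1}\,R_{t+x}C_{f_\epsilon(x)}\,B_\epsilon(t,x)=R_{t+x+\psi_\epsilon(t)}\,B_\epsilon(t,x)^{-1}C_{\epsilon r(t)}B_\epsilon(t,x).
\end{equation}
Moreover, $f_\epsilon$ satisfies \eqref{eq:first}.
\end{prop}

\begin{proof}
We write elements of $\mathfrak g=\mathrm{su}(1,1)$ as
\[
\langle\eta_1,\eta_2\rangle=\begin{bmatrix}i\eta_1&\eta_2\\ \overline{\eta_2}&-i\eta_1\end{bmatrix},\qquad\eta_1\in\bbR,\ \eta_2\in\bbC,
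\]
so that $R_y^{-1}\langle\eta_1,\eta_2\rangle R_y=\langle\eta_1,e(-y)\eta_2\rangle$.

\emph{Step 1: the map.} Consider the real tame Fr\'echet space of triples $(X,\psi,f)$, where $\psi=\psi(t)$ is smooth and real, $f=f(x)$ is smooth and complex, and $X=\langle X_1,X_2\rangle\in C^\infty(\bbT^2,\mathfrak g)$ satisfies $\int X_1(t,x)\,dx=0$ for all $t$. For triples near the origin, put $B=\exp X$, $N=R_{t+x+\psi(t)}$ and
\[
M(t,x)=C_{f(x)}^{-1}R_{t+x}^{-1}\,B(t,x+\Phi)\,N\,B(t,x)^{-1},\qquad\Psi(X,\psi,f)=\log M .
\]
The sign changes of $R_{t+x}$ and $N$ cancel, so $M$ is defined on $\bbT^2$. Thus $\Psi$ is a smooth tame map into $C^\infty(\bbT^2,\mathfrak g)$ with $\Psi(0)=0$. Equation \eqref{eq:normal} is equivalent to $M=C_{\epsilon r(t)}^{-1}$. It therefore suffices to verify the hypotheses of (C4) near the origin, and to apply the local inverse of $\Psi$ to the smooth curve $\epsilon\mapsto-\log C_{\epsilon r}$.

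\emph{Step 2: the linearized equation.} Given a tangent vector $(\dot X,\dot\psi,\dot f)$, put $\eta=B^{-1}\dot B$ and $h=\overline{\dot f}$. Then
\[
B^{-1}M^{-1}\dot MB=N^{-1}\eta(t,x+\Phi)N-\eta(t,x)+\langle\pi\dot\psi,0\rangle-(MB)^{-1}C_f^{-1}\dot C_f\,(MB).
\]
At the origin the last term, including its sign, equals $\langle0,h\rangle$. In general it equals $\langle\Re(c_0h),\,h+c_1h+c_2\overline h\rangle$, where $c_0,c_1,c_2\in C^\infty(\bbT^2,\bbC)$ are smooth tame functions of $(X,\psi,f)$ that vanish at the origin. The left side is obtained from $\dot\Psi$ by a pointwise invertible linear map depending smoothly on $M$ and $B$. So, given $\langle G_1,G_2\rangle$, we have to solve
\begin{align}
\eta_1(t,x+\Phi)-\eta_1(t,x)+\pi\dot\psi(t)&=G_1-\Re(c_0h),\label{eq:lin1}\\
e(-t-\psi(t)-x)\,\eta_2(t,x+\Phi)-\eta_2(t,x)&=G_2-h-c_1h-c_2\overline h.\label{eq:lin2}
\end{align}

\emph{Step 3: solving \eqref{eq:lin2}.} Use $t+\psi(t)$ in place of $t$ as the first variable. This change of variables is smooth tame, and it does not affect $h$, which depends only on $x$. We keep the names $c_1,c_2,G_2$ for the transformed functions. By Lemma~\ref{lem:twisted}, equation \eqref{eq:lin2} is solvable if and only if
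\[
h+\mathcal Rh=\CF_0^{-1}\CF G_2,\qquad\text{where}\quad\mathcal Rh=\CF_0^{-1}\CF(c_1h+c_2\overline h).
\]
Restrict to the neighborhood of the origin in which $\|c_1\|_0+\|c_2\|_0<\frac14$. There $\|\mathcal Rh\|_0\le\frac14\|h\|_0$, and by \eqref{eq:product},
\[
\|\mathcal Rh\|_m\le\tfrac12\|h\|_m+C_m(\|c_1\|_m+\|c_2\|_m)\|h\|_0 .
\]
Hence the Neumann series for $(1+\mathcal R)^{-1}w$ converges in every norm, and
\[
\|(1+\mathcal R)^{-1}w\|_m\le2\|w\|_m+C_m'(\|c_1\|_m+\|c_2\|_m)\|w\|_0 .
\]
This is a tame estimate. By the resolvent identity it also gives continuity in $(c_1,c_2,w)$. So $h$ is uniquely determined and is a smooth tame function of the data. By Lemma~\ref{lem:twisted}, the same holds for $\eta_2$.

\emph{Step 4: solving \eqref{eq:lin1}.} Averaging in $x$ determines $\dot\psi$. Dividing the other Fourier coefficients by $e(k\Phi)-1$ determines $\eta_1$ up to an additive function of $t$. This operation is tame because $\Phi\in\DC$. Finally, $\dot X=E_X\eta$ with $E_X=\operatorname{ad}X/(1-e^{-\operatorname{ad}X})$. The first component of $E_X\langle1,0\rangle$ is close to $1$. So the constraint $\int\dot X_1\,dx=0$ fixes the additive function, in a smooth tame way.

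This verifies (C4). At the origin all $c_i$ vanish, and the derivative of $-\log C_{\epsilon r}$ at $\epsilon=0$ is $\langle0,r\rangle$. Hence $\partial_\epsilon\overline{f_\epsilon}\,|_{\epsilon=0}=\CF_0^{-1}r$, which is \eqref{eq:first}.
\end{proof}

\subsection{Calculation of the Lyapunov Exponent}

From now on $f=f_\epsilon$, with $\epsilon>0$ so small that $|f|+|f'|\le\frac12$.

\begin{proof}[Proof of \eqref{eq:LE}]
For small real $\epsilon$ and $u$, the cocycles
\[
x\mapsto R_{t+x+\psi_\epsilon(t)}\,B_\epsilon(t,x)^{-1}C_uB_\epsilon(t,x)
\]
are $C^1$-close to $x\mapsto R_{t+x}$, and hence monotonic. By (C3), their Lyapunov exponent $\Gamma(\epsilon,t,u)$ is smooth. It is nonnegative and vanishes at $u=0$. So $\Gamma=u^2H(\epsilon,t,u)$, with $H$ smooth and periodic in $t$.

For $\epsilon=0$ we use Herman's computation \cite{Herman}. Put $w=e(t+x)$, and consider the product of the matrices $\diag(we(j\Phi),1)C_u$ over $0\le j<n$. Its lower right entry is a polynomial in $w$. For $|w|\le1$, each factor preserves the cone $\{(Y^1,Y^2):|Y^1|<|Y^2|\}$, so this polynomial has no zeros in $\overline\bbD$. It equals $(1-u^2)^{-n/2}$ at $w=0$. For $|w|=1$, its modulus is within a factor $2$ of the norm of the product. The mean value property now gives $\Gamma(0,t,u)=-\frac12\log(1-u^2)$, so $H(0,t,0)=\frac12$.

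By \eqref{eq:normal}, $L(e(t))=\epsilon^2r(t)^2H(\epsilon,t,\epsilon r(t))$, and \eqref{eq:LE} follows.
\end{proof}

In particular, for small $\epsilon$ we have $L(z)>0$ for every $z\in\partial\bbD\setminus K$.

\section{Localization in the Regime of Positive Exponent}\label{sec:loc}

\subsection{The Mosaic Models}

We use the following result of Yang; see \cite{Yang1} and \cite[Theorem~1.1 and Section~4]{Yang2}. Consider the UAMO with couplings $0<\lambda<\lambda_2<1$, a frequency $\omega\in\DC$, and a phase satisfying \eqref{eq:nonres}. Then every solution of its eigenvalue equation with $|u_n|\le C(1+|n|)$ decays exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:mosaic}(b)]
Let $z\in I_\pp$ admit a nonzero linearly bounded solution. Then $z\in\Sigma$. By Lemmas~\ref{lem:transfer} and \ref{lem:reduce}(b), the solution corresponds to a linearly bounded solution for the UAMO with first coupling $(1+g^2)^{-1/2}<\lambda_2$. It therefore decays exponentially. By (S1), spectrally almost every $z\in I_\pp$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I_\pp$ is pure point.
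\end{proof}

\subsection{Counting Zeros}

We turn to $\CW_f$. For $z\in\bbC$, put
\[
\mathsf A(z,x)=\diag(ze(x),1)\,C_{f(x)},\qquad
\mathsf A^n(z,x)\begin{bmatrix}1\\1\end{bmatrix}=\begin{bmatrix}P_n\\Q_n\end{bmatrix},\qquad
p_n(z,x)=Q_n-P_n .
\]
For $z=e(t)$, the matrix $\mathsf A$ differs from $A_t$ by a scalar of modulus one, so we may use it to describe solutions. Its Lyapunov exponent extends $L$ to a subharmonic function on $\bbC$. On the ratio $m=Y^1/Y^2$, it acts by
\begin{equation}\label{eq:moebius}
m\mapsto z\,e(x)\,\frac{m-\overline{f(x)}}{1-f(x)m}.
\end{equation}
Thus, for $z=e(t)$, we have $P_n/Q_n=e(\vartheta_n(t,x))$, where $\vartheta_0=0$ and
\[
\vartheta_{n+1}=t+x+n\Phi+\varphi(x+n\Phi,\vartheta_n),\qquad
\varphi(x,\vartheta)=\vartheta-\tfrac1\pi\arg\big(1-f(x)e(\vartheta)\big).
\]
Here $\partial_\vartheta\varphi>0$ and $|\partial_x\varphi|\le\frac12$. By induction, $\vartheta_n$ increases by $n$ when $t$ or $x$ increases by $1$, and
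\begin{equation}\label{eq:mono}
2\partial_x\vartheta_n\ge\partial_t\vartheta_n>0\qquad(n\ge1).
\end{equation}
So the polynomial $p_n(\cdot,x)$ has $n$ distinct zeros on $\partial\bbD$. Its degree is at most $n$, so it has no others. Likewise, for fixed $z=e(t)$, the set
\[
Z_n=\{x\in\bbT:p_n(z,x)=0\}
\]
has exactly $n$ elements. We keep $z=e(t)$ fixed for the rest of this section. Let $\nu_n$ be the measure $\partial_x\vartheta_n(t,x)\,dx$ on $\bbT$, which has total mass $n$.

\begin{lemma}\label{lem:winding}
There are $c,C>0$ such that $\nu_n(J)\le n|J|+Cn^{1-c}$ for all $n\ge1$ and all arcs $J\subset\bbT$.
\end{lemma}

\begin{proof}
A lift $F$ of an orientation-preserving circle homeomorphism satisfies $|F(\vartheta)-\vartheta-F(0)|\le1$. Hence $|\vartheta_{j+l}(t,x)-\vartheta_j(t,x)-\vartheta_l(t,x+j\Phi)|\le1$, and
\[
\nu_{j+l}(J)\le\nu_j(J)+\nu_l(J+j\Phi)+2 .
\]
Let $l=\lfloor\sqrt n\rfloor$. Cut $[0,n)$ into blocks of length $l$, leaving at most two incomplete blocks at the ends, and average over the $l$ possible offsets. This gives
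\[
\nu_n(J)\le\frac1l\sum_{j=0}^{n-1}\nu_l(J+j\Phi)+C\sqrt n\le\max_{x\in\bbT}\#\{0\le j<n:x-j\Phi\in J\}+C\sqrt n .
\]
For Diophantine $\Phi$, the discrepancy of $(j\Phi)_{j<n}$ is $O(n^{-c})$ for some $c\in(0,\frac12)$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $D,\delta>0$. For all large $n$ and all $x$ with $\dist(x,Z_n)\ge n^{-D}$,
\[
|p_n(z,x)|\ge e^{(L(z)-\delta)n}.
\]
\end{lemma}

\begin{proof}
First let $\gamma>0$ and $\zeta=e^{-\gamma}z$. At the parameter $\zeta$, the maps \eqref{eq:moebius} send $\overline\bbD$ into $\{|m|\le e^{-\gamma}\}$ and contract the hyperbolic metric uniformly. So there is a continuous invariant section $m_*:\bbT\to\bbD$ that attracts all orbits in $\overline\bbD$ uniformly. In each step, the second component of a vector is multiplied by $(1-fm)/\sqrt{1-|f|^2}$. By unique ergodicity, all vectors with $|m|\le1$ grow at the same exponential rate, uniformly in $x$. These vectors span $\bbC^2$, so the rate is $L(\zeta)$. Since $|P_n|\le e^{-\gamma}|Q_n|$, we obtain
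\begin{equation}\label{eq:inside}
n^{-1}\log|p_n(\zeta,x)|\to L(\zeta)\quad\text{uniformly in }x.
\end{equation}

Next let $e(t_1),\dots,e(t_n)$ be the zeros of $p_n(\cdot,x)$, ordered so that $d_j=\|t-t_j\|_\bbT$ is nondecreasing. By \eqref{eq:mono},
\[
\vartheta_n([t-d,t+d],x)\subset\vartheta_n(t,[x-2d,x+2d]).
\]
The hypothesis on $x$ therefore gives $d_1\ge\frac12n^{-D}$, and Lemma~\ref{lem:winding} gives $j\le4nd_j+Cn^{1-c}$. In particular, $d_j\ge j/(8n)$ for $j\ge2Cn^{1-c}$. As $|z-e(t_j)|\ge4d_j$ and $|\zeta-z|\le\gamma$,
\begin{equation}\label{eq:ratio}
\log\frac{|p_n(\zeta,x)|}{|p_n(z,x)|}\le\sum_{j=1}^n\log\Big(1+\frac\gamma{4d_j}\Big)\le O(n^{1-c}\log n)+n\int_0^1\log\Big(1+\frac{2\gamma}u\Big)du .
\end{equation}

A line segment is non-thin at its endpoints \cite[Section~3.8]{Ransford}, so subharmonicity gives $\limsup_{\gamma\downarrow0}L(e^{-\gamma}z)=L(z)$. Choose $\gamma$ such that $L(\zeta)>L(z)-\delta/3$ and the integral in \eqref{eq:ratio} is less than $\delta/3$. Then \eqref{eq:inside} and \eqref{eq:ratio} prove the lemma.
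\end{proof}

\subsection{Decay of Eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $\theta$ and $z\in\partial\bbD\setminus K$, and write $L=L(z)>0$. Let $Y$ be a nonzero solution of $Y_{j+1}=\mathsf A(z,\theta+j\Phi)Y_j$ with $\|Y_j\|\le C(1+|j|)$. By (S1) and Lemma~\ref{lem:transfer}, it suffices to show that $|k|^{-1}\log\|Y_k\|\to-L$ as $|k|\to\infty$.

Let $0<\eta<\frac1{10}$ and $\delta=\eta L/4$. By subadditivity and unique ergodicity,
\begin{equation}\label{eq:upper}
\|\mathsf A^j(z,x)^{\pm1}\|\le C_\delta e^{(L+\delta)j}\qquad(j\ge0,\ x\in\bbT).
\end{equation}
This already gives $\liminf|k|^{-1}\log\|Y_k\|\ge-L-\delta$.

Call an integer $a\in[-2n,n]$ \emph{good} if $\dist(\theta+a\Phi,Z_n)\ge n^{-\tau-1}$. Let $U$ and $V$ be the solutions with $U_a=V_{a+n}=(1,1)^\top$. The modulus of the determinant of two solutions is independent of the site, and $|\det(U,V)|=|p_n(z,\theta+a\Phi)|$. Cramer's rule gives
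\[
|p_n(z,\theta+a\Phi)|\,\|Y_j\|\le\sqrt2\,\big(\|Y_{a+n}\|\,\|U_j\|+\|Y_a\|\,\|V_j\|\big).
\]
If $a$ is good and $n$ is large, then Lemma~\ref{lem:lower} and \eqref{eq:upper} yield
\begin{equation}\label{eq:good}
\|Y_j\|\le Cn\exp\big(2\delta n-L\min\{j-a,\,a+n-j\}\big),\qquad a\le j\le a+n .
\end{equation}

Now let $k>0$ be large and take $n=2k$. The intervals
\[
\mathcal I_1=[-(1-\eta)n,-\eta n],\qquad\mathcal I_2=[0,3\eta n]
\]
together contain more than $n$ integers $a$. The corresponding points $\theta+a\Phi$ are at mutual distance at least $\kappa(2n)^{-\tau}>2n^{-\tau-1}$. Since $Z_n$ has only $n$ elements, one of these integers is good.

If it lay in $\mathcal I_1$, then \eqref{eq:good} would give $\|Y_0\|\le Cne^{-\eta Ln/2}$, which is false for large $n$. So it lies in $\mathcal I_2$, and \eqref{eq:good} gives
\[
\|Y_k\|\le Ck\,e^{-(1-7\eta)Lk}.
\]
For $k<0$, argue in the same way with $n=2|k|$ and $\mathcal I_2=[-(1+3\eta)n,-n]$. Letting $\eta\to0$ completes the proof.
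\end{proof}

\section{Absolutely Continuous Spectrum}\label{sec:ac}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
If $e(t)\in K$, then $r(t)=0$, and \eqref{eq:normal} conjugates $A_t$ to the unitary cocycle $R_{t+x+\psi_\epsilon(t)}$. So all solutions are bounded, for every $\theta$. Part (b) follows from (S2).

For (a), suppose that $\mathsf A(z,\cdot)$ is uniformly hyperbolic for some $z\in\partial\bbD$. The cocycle preserves $|Y^1|^2-|Y^2|^2$, so this form vanishes on the stable direction. That direction is therefore a continuous map $m:\bbT\to\partial\bbD$, invariant under \eqref{eq:moebius}. Comparing degrees gives $\deg m=1+\deg m$, which is impossible.

By (C1) and (S1), every $z\in\partial\bbD$ thus lies in the spectrum of $\CW_f(\theta)$ for some $\theta$. The spectrum is invariant under $\theta\mapsto\theta+2\Phi$, and $\CW_f(\theta)$ is norm continuous in $\theta$. Hence the spectrum does not depend on $\theta$, and (a) follows.
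\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mosaic}(a)]
By Lemma~\ref{lem:mosaicLE}, the cocycle is subcritical on $\Sigma\cap I_\ac$. By (C2), all solutions are bounded there unless the rotation number lies in a fixed set of Lebesgue measure zero. The rotation number is an affine function of the integrated density of states, which is continuous. So the exceptional energies form a null set for the density of states.

The density of states is the average over $\theta$ and $0\le j<2s$ of the spectral measures of the vectors $\delta_j$. By covariance, for almost every $\theta$ the exceptional set is null for the spectral measures of all $\delta_j$, $j\in\bbZ$. Now apply (S2).
\end{proof}

\section{Location of the Mobility Edges}\label{sec:edges}

\subsection{Edges in the Spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:mosaic}(c)]
The first claim follows from Lemma~\ref{lem:reduce}(a), since $\sigma(J_g)$ depends only on $|g|$. Let $\mathcal N$ be the integrated density of states of $J_{g_c}$, and put
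\[
\CS'=\{T\in\CS:\mathcal N(T)\in\bbZ+\omega\bbZ\}.
\]
This set is countable, because $\mathcal N$ takes each value at most twice on $\CS$. By symmetry, $\mathcal N(0)=\frac12\notin\bbZ+\omega\bbZ$. The Jacobi cocycle has $2\varrho=1-\mathcal N$, so (C1) gives $0\in\CS\setminus\CS'$.

Suppose that an edge $z\in\Sigma$ is not two-sided. Then it is an endpoint of a gap. By (C1) and the continuity of the rotation number, $2\varrho\in\bbZ+\omega\bbZ$ at $z$. By Lemma~\ref{lem:reduce}(b), the same holds for the Jacobi cocycle at energy $T(z)$. That is, $T(z)\in\CS'$.
\end{proof}

\subsection{The Threshold for Coexistence}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We regard \eqref{eq:cheb} as defining $T$ and $g$ for all real $\xi$. The identity $T_s^2=1+(\xi^2-1)U_{s-1}^2$ gives
\[
1+g^2-T^2=U_{s-1}(\xi)^2\,(\lambda_1^{-2}-\xi^2).
\]
If $T\in\sigma(J_g)$, the left side is nonnegative. The zeros of $U_{s-1}$ lie in $(-1,1)$, so this forces $|\xi|\le\lambda_1^{-1}$. Hence every real $\xi$ with $T\in\sigma(J_g)$ comes from a point of $\Sigma$.

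Part (b) now follows from Theorem~\ref{thm:mosaic}(c). Indeed, $\CS$ is a symmetric Cantor set of measure zero, the polynomials $T_s$ and $U_{s-1}$ are nonconstant, and $T_s(\bbR)\supset[0,\infty)$.

We turn to (a). At a zero of $U_{s-1}$ we have $g=0$ and $T=\pm1\in\sigma(J_0)$. This gives a point of $\Sigma\cap I_\ac$.

Put $E(g)=\|J_g\|=\max\sigma(J_g)$. This function is even and convex. So is the function $u\mapsto|u|E(1/u)=\|uJ_0-\diag(v_n)\|$. Therefore, on $(0,\infty)$, $E(g)$ is nondecreasing and $E(g)/g$ is nonincreasing. Also
\[
1\le\max\CS=E(g_c)\le1+g_c\lambda_2<2 .
\]
This shows that $\xi_c\ge1$, and it gives the bounds on $\mu_c$ stated for $s=2$. Recall that $U_{s-1}$ is positive and increasing on $[1,\infty)$, and that $|U_{s-1}|\le U_{s-1}(1)$ on $[-1,1]$.

Suppose that $\mu<\mu_c$. Then $g(\xi_c)>g_c$, so $T_s(\xi_c)=E(g_c)\le E(g(\xi_c))$. For large $\xi$ we have $T_s(\xi)>E(g(\xi))$. Hence $T_s(\xi)=E(g(\xi))$ for some $\xi\ge\xi_c$, and this gives a point of $\Sigma\cap I_\pp$.

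Suppose instead that $\mu\ge\mu_c$, and let $|g(\xi)|>g_c$. By parity we may assume that $\xi\ge0$, and then $\xi>\xi_c$. The function $T_s/U_{s-1}=sT_s/T_s'$ is strictly increasing on $[1,\infty)$, because all zeros of $T_s$ lie in $(-1,1)$. Therefore
\[
E(g(\xi))\le E(g_c)\,\frac{g(\xi)}{g_c}\le T_s(\xi_c)\,\frac{U_{s-1}(\xi)}{U_{s-1}(\xi_c)}<T_s(\xi).
\]
So $I_\pp$ contains no spectrum.
\end{proof}

\subsection{Prescribing the Edges}

The next lemma says that the nonlinear Fourier transform of finite sequences is onto \cite{TT}. We include the proof, which is the Schur algorithm, to fix conventions.

\begin{lemma}\label{lem:schur}
Let $b(z)=\sum_{|j|<s}b_jz^j$. Let $q$ be the polynomial without zeros in $\overline\bbD$ such that $q(0)>0$ and $|q|^2=1+|b|^2$ on $\partial\bbD$. There is a background for which \eqref{eq:P} holds with this $b$ and with $\overline a=z^{-s}q(z)$.
\end{lemma}

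\begin{proof}
Let $\mathcal P_m$ be the set of pairs of polynomials $(u,q)^\top$ such that $u(0)=0$, $\deg u\le m$, $q(0)>0$, $q$ has no zeros in $\overline\bbD$, and $|q|^2-|u|^2=1$ on $\partial\bbD$. Then $\mathcal P_0=\{(0,1)^\top\}$.

Let $(u,q)^\top\in\mathcal P_m$ with $m\ge1$. The identity on $\partial\bbD$ forces $\deg q\le m-1$, and the maximum principle gives $|u/z|<|q|$ on $\overline\bbD$. Define $\beta\in\bbD$ by $\overline\beta=-u'(0)/q(0)$. Then $C_\beta^{-1}(u/z,q)^\top\in\mathcal P_{m-1}$.

By induction, $(z^sb,q)^\top\in\mathcal P_{2s-1}$ is obtained from $(0,1)^\top$ by applying $2s-1$ matrices of the form $\diag(z,1)C_\beta$. This vector is the second column of $z^sP$ for the resulting background.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write $z_j=e(t_j)$ and set
\[
g=g_c\pm\frac{g_c}2\prod_{j=1}^{2k}\sin\pi(t-t_j).
\]
This is a positive trigonometric polynomial of degree $k$, and it equals $g_c$ exactly at the points $z_j$. Choose the sign so that $g>g_c$ on the arcs $(z_{2j-1},z_{2j})$.

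We apply Lemma~\ref{lem:schur} to $b=-g+ih$, where $s>k$ and $h$ is a real trigonometric polynomial of degree less than $s$. Any such $h$ gives the required set $I_\pp$ and the required edges. Moreover,
\[
T=|q|\cos(\arg q-2\pi st),
\]
where $\arg q$ is the conjugate function of $\frac12\log(1+g^2+h^2)$. By Theorem~\ref{thm:mosaic}(c), it remains to choose $h$ so that $T(z_j)=0$ for all $j$.

Pick real trigonometric polynomials $\phi_1,\dots,\phi_{2k}$ whose conjugate functions satisfy $\tilde\phi_i(t_j)=\delta_{ij}$. For a large constant $M$ and $c\in[-4,4]^{2k}$, the function
\[
h_c=\Big(\exp\Big(2M+2\sum_ic_i\phi_i\Big)-1-g^2\Big)^{1/2}
\]
is real and smooth in $(c,t)$. The conjugate function of $\frac12\log(1+g^2+h_c^2)$ takes the value $c_j$ at $t_j$.

Let $h$ be the Fourier partial sum of $h_c$ of degree $s-1$, and let $\Xi_s(c)=(\arg q(z_j))_{j}$ be the resulting vector of arguments. The partial sums converge in $C^1$, uniformly in $c$. So for large $s$, the continuous map $\Xi_s$ satisfies $|\Xi_s(c)-c|\le\frac12$ on the cube. For $w\in[0,\pi]^{2k}$, the map $c\mapsto w+c-\Xi_s(c)$ then sends the cube into itself. By Brouwer's theorem, $\Xi_s(c)=w$ has a solution. Taking $w_j\equiv2\pi st_j+\pi/2\pmod\pi$ gives $T(z_j)=0$ for all $j$. The construction does not involve $\Phi$.
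\end{proof}

\end{document}
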